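\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Tensor Product Regression in Time\\ Almost Linear in the Statistical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

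\begin{abstract}
We study ridge and spline regression with design matrix $A_1\otimes\cdots\otimes A_q$, where $A_i\in\R^{n_i\times d_i}$. The statistical dimension $s$ of such a problem can be exponentially smaller than the number of columns $d=\prod_i d_i$. For general factors, earlier algorithms take time polynomial in $d$ or at least quadratic in $s$. For every constant $\gamma>0$, we compute a $(1+\eps)$-approximate ridge solution in time
\[
\wt O\Big(\sum_i n_id_i^2\Big)+O\Big(\Big(\sum_i d_i\Big)\cdot(s/\eps)^{1+\gamma}\Big)
\]
from $O(s\log s+s/\eps)$ labels. Since $\Omega(s/\eps)$ labels are necessary, both bounds are almost optimal in $s/\eps$. There is no assumption on the factors or the labels, no dependence on condition numbers, and no hidden dependence on $q$. The same bounds hold for several tensor spline penalties. They also give least-squares polynomial approximation under any product measure, on a total degree or anisotropic space of dimension $N$, from $O(N\log N)$ evaluations in time $N^{1+\gamma}$ times a polynomial in $q$ and the degree. Our main tool is a cover of the leading singular vectors by logarithmically many boxes, each a product over a constant number of randomly chosen groups of modes. Subsampled random grids on these boxes need no more labels than leverage score sampling, and they admit a fast transform.
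\end{abstract}

\section{Introduction}

Fitting a smooth function of $q$ variables on a product domain leads to the problem
\begin{equation}\label{eq:ridge}
\min_{x\in\R^d}\ \|Ax-b\|_2^2+\lambda\|Lx\|_2^2,\qquad A=A_1\otimes\cdots\otimes A_q,\quad A_i\in\R^{n_i\times d_i},\quad d=\prod_i d_i .
\end{equation}
Instances include multivariate smoothing~\cite{dssw18,xlr13}, Gaussian process regression on grids~\cite{s11}, and the core update in Tucker decomposition~\cite{ffg22}. The factors are small, but $A$ and $b$ are exponentially large in $q$. An efficient algorithm can therefore read only a few of the labels $b$.

The penalty suppresses most of the $d$ directions. The number that survive is measured by the statistical dimension $s$, which for ridge regression ($L=I$) is $\sum_j\sigma_j(A)^2/(\sigma_j(A)^2+\lambda)$. For example, let each factor have the two singular values $1$ and $1/q$, and let $\lambda=q^{-2k}$ with $k$ fixed. Then $d=2^q$, while $s=\Theta(q^k)$.

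Existing algorithms use either the tensor structure or the small value of $s$ to speed up the solve. Fahrbach, Fu and Ghadiri~\cite{ffg22} use the structure to get time subquadratic in $d$. Reddy, Song and Zhang~\cite{rsz22} point out that this bound does not improve when $s$ is small. Their own sketch has $O(qs^2/\eps)$ rows, but it keeps all $d$ columns. Alternatively, one can discard the suppressed directions and sample rows by leverage scores~\cite{cm17,mxc22}. This removes $d$, but it leaves a dense matrix with $\Omega(s^2/\eps)$ entries that is no longer a tensor product. This paper is about the following question.

\begin{center}
{\it Can tensor product regression be solved in time close to linear in its statistical dimension?}
\end{center}

It can, and with the same number of labels as leverage score sampling. Write $D:=\sum_i d_i$.

\begin{theorem}[Informal version of Theorem~\ref{thm:spline}]\label{thm:intro}
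Fix $\gamma>0$. After $\wt O(\sum_i n_id_i^2)$ work on the individual factors, tensor product ridge regression can be solved to a factor $1+\eps$, with probability $0.9$, in time $O(D(s/\eps)^{1+\gamma})$ from $O(s\log s+s/\eps)$ labels. The solution is returned as a combination of $O(s/\eps)$ right singular vectors of $A$.
\end{theorem}

In the example above, with $\eps$ constant, the time drops from $2^{\Omega(q)}$ or $\Omega(q^{2k})$ to $O(q^{(1+\gamma)k+1})$. For comparison, the standard product of a vector with a tensor product of square matrices costs $O(Dd)$. Our bound is essentially that cost with $d$ replaced by $s/\eps$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Method & Labels read & Time \\ \hline
Sampling and Richardson iteration~\cite{ffg22} & $\wt O(d/\eps)$ & $\wt O(d^{1.626}/\eps)$ \\ \hline
Tree sketch~\cite{rsz22} & all & $\wt O(qs^2d^{\omega-1}/\eps+d^\omega)$ \\ \hline
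Truncation and independent sampling (cf.~\cite{cm17,mxc22}) & $\wt O(s/\eps)$ & $\Omega(s^2/\eps)$ \\ \hline
Theorem~\ref{thm:intro} & $O(s\log s+s/\eps)$ & $O(D(s/\eps)^{1+\gamma})$ \\ \hline
Lower bound (Proposition~\ref{prop:lower}) & $\Omega(s/\eps)$ & $\Omega(s/\eps)$ \\ \hline
\end{tabular}
\caption{Tensor product ridge regression, omitting the work on individual factors. Here $\omega$ is the matrix multiplication exponent. The first row is the bound stated in~\cite{ffg22} for balanced factors. Faster matrix multiplication cannot take it below $d^{3/2}/\eps$.}
\end{table}

\paragraph{Technical Contributions.}
\begin{itemize}
\item We cover the leading singular vectors of any tensor product by logarithmically many boxes of constant order, almost linear volume and short sides (Theorem~\ref{thm:cover}).
\item From the cover we build a sampling sketch that matches the variance bound of leverage score sampling and can be applied in almost linear time (Theorem~\ref{thm:sketch}).
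\item We use the sketch to solve a general class of penalized problems to relative error (Theorem~\ref{thm:main}). The class contains ridge regression, three families of tensor splines, and polynomial least squares under product measures.
\item We obtain a dynamic data structure, robust to adaptive adversaries, whose update and query times are both free of $d$ (Corollary~\ref{cor:dynamic}).
\end{itemize}

\paragraph{Roadmap.}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:overview} explains the ideas. The sketch appears in Section~\ref{sec:sketch} and its applications in Section~\ref{sec:apps}. Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Related Work}\label{sec:related}

\paragraph{Tensor Product Regression and Sketching.}
Diao, Song, Sun and Woodruff~\cite{dssw18} applied sketching to~\eqref{eq:ridge}, with a sketch size governed by the statistical dimension. Diao, Jayaram, Song, Sun and Woodruff~\cite{djssw19} avoided reading all labels by sampling. The work~\cite{ffg22} accelerated the solve, and~\cite{rsz22} introduced the dynamic problem. All of these keep $d$ unknowns. Oblivious embeddings for tensors~\cite{akk20,bm26,cdf26} likewise reduce the number of rows only.

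\paragraph{Least Squares from Few Samples.}
Cohen and Migliorati~\cite{cm17} showed that $O(N\log N)$ weighted samples suffice for near-best approximation in any $N$-dimensional space. Chen and Price~\cite{cp19} gave the tight bound $\Theta(N/\eps)$. Malik et al.~\cite{mxc22} sample exact leverage scores of downward closed column subsets of tensor products. These methods then process a dense sampled matrix. Wasilkowski and Wo\'zniakowski~\cite{ww07} and Krieg~\cite{k19} repeatedly estimate the coefficients of the current residual. We use their iteration.

\paragraph{Structured Samples.}
Interpolation on downward closed grids~\cite{ccs14} has fast algorithms~\cite{hs13,hh25}, but it can amplify the error greatly, so we use it only to initialize. Bartel, K\"ammerer, Potts and Ullrich~\cite{bkpu22} subsample a structured point set while keeping its fast transform, and we borrow this idea. In their application to trigonometric polynomials, the initial lattice has roughly quadratic size. Jones, Letourneau, Morse and Langston~\cite{jlml23} use unions of tensor grids with random resolutions. Their method relies on aliasing identities for Chebyshev polynomials, and the number of grids needed for good conditioning is determined empirically. We need no algebraic property of the basis. The sampling construction, and the cover behind it, are the new parts of this paper.

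\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are base $2$ unless written $\ln$. We fix $\gamma\in(0,1]$. Constants in $O(\cdot)$ depend only on $\gamma$, and $\wt O(\cdot)$ also hides polylogarithmic factors. We count exact real operations, including square roots, logarithms and exponentials. An SVD of an $n\times k$ matrix costs $O(nk^2)$, and reading a label costs $O(q)$.

A multi-index is $\alpha\in\prod_i\{0,\dots,d_i-1\}$. For $S\subseteq[q]$, its restriction is $\alpha_S$, and for a set $\Gamma$ of multi-indices, $\Gamma_S:=\{\alpha_S:\alpha\in\Gamma\}$. For nonnegative weights $\psi$, let $\|v\|_\psi^2:=\sum_\alpha\psi_\alpha v_\alpha^2$. Unmarked norms are Euclidean, $L^2$ or operator norms.

\subsection{Problem Formulation}
We work in a basis that diagonalizes the problem. General measures are allowed, and counting measure on $[n_i]$ gives the matrix case.

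\begin{definition}[Separable regression]\label{def:problem}
For each $i\in[q]$ we are given a $\sigma$-finite measure $\mu_i$, real orthonormal functions $u_{i,0},\dots,u_{i,d_i-1}\in L^2(\mu_i)$, and weights $0=w_i(0)\le\dots\le w_i(d_i-1)$. We are also given a nonincreasing $\varphi:[0,\infty)\to[0,1]$, and point access to a label function $b\in L^2(\mu)$, where $\mu=\bigotimes_i\mu_i$. Put
\[
u_\alpha(x):=\prod_iu_{i,\alpha_i}(x_i),\qquad w(\alpha):=\sum_iw_i(\alpha_i),\qquad\tau_\alpha:=\varphi(w(\alpha)),\qquad s:=\max\Big\{1,\sum_\alpha\tau_\alpha\Big\}.
\]
The goal is to minimize
\[
F(v):=\Big\|b-\sum_\alpha v_\alpha u_\alpha\Big\|^2+\sum_{\alpha:\tau_\alpha>0}(1/\tau_\alpha-1)v_\alpha^2
\]
over vectors $v$ that vanish where $\tau_\alpha=0$. Evaluating $\varphi$ or $u_{i,a}$, and drawing a point from $u_{i,a}^2\,d\mu_i$, each take unit time.
\end{definition}

Let $z_\alpha:=\langle u_\alpha,b\rangle$. Completing the square shows that, for every vector $\wh z$,
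\begin{equation}\label{eq:excess}
F\big((\tau_\alpha\wh z_\alpha)_\alpha\big)=\opt+\|\wh z-z\|_\tau^2,\qquad\opt=\|b\|^2-\sum_\alpha\tau_\alpha z_\alpha^2 .
\end{equation}
So the task is to estimate $z$ in the seminorm $\|\cdot\|_\tau$.

\begin{definition}[Threshold set]
A threshold set is a set $\Lambda=\{\alpha:w(\alpha)\le\theta\}$ with $\theta\ge0$. We write $N:=\max\{2,|\Lambda|\}$, $U_\Lambda v:=\sum_{\alpha\in\Lambda}v_\alpha u_\alpha$, and $U_\Lambda^*y:=(\langle u_\alpha,y\rangle)_{\alpha\in\Lambda}$.
\end{definition}

For $t>0$, the set $\Lambda(t):=\{\alpha:\tau_\alpha\ge t\}$ is empty or a threshold set, and $|\Lambda(t)|\le s/t$.

\section{Technical Overview}\label{sec:overview}

An iterative method needs about $N$ sample points on which $U_\Lambda v$ can be evaluated quickly. One should not expect this for arbitrary points. Given a graph on $q$ vertices, let $f$ be the sum of the monomials of its $k$-cliques. Evaluating $f$ at the common neighborhood of each $k$-clique detects $2k$-cliques. An evaluation time of $DN^{1+\gamma}$ for degree $k$ polynomials would thus beat all known clique algorithms for large $k$ and small $\gamma$. We therefore design correlated samples.

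Product grids have fast transforms, but a random grid can lose a constant factor in variance for each mode, which is $2^{\Theta(q)}$ in total. We merge the modes into $g=O(1)$ groups, so that the loss is $2^g$. For any grouping, $\Lambda$ is covered by $O(1)$ boxes of volume $N^{1+\gamma}$. The reason is that the ranks of the restrictions $\alpha_S$, each in the weight order of its group $S$, have product at most $N$.

A group has no fast transform of its own, so a box is useful only if all of its sides are short. A fixed grouping can fail here, because $\alpha$ may have all its weight in one group. We group at random, in the spirit of color coding~\cite{ayz95}. Rank is not additive over modes, so the analysis needs a substitute. A bin packing argument yields a product distribution that gives every $\alpha\in\Lambda$ probability at least $N^{-5}$. Its code lengths are additive, and a random grouping spreads them evenly, apart from one mode in each group. So each $\alpha$ lies in a box with sides at most $DN^\gamma$ with probability at least $1/2$.

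We place a random grid on each short-sided box and use it to estimate the coefficients in that box. To form residuals, we must evaluate \emph{all} of $U_\Lambda v$ on the grid, including the parts in long-sided boxes. This is still fast if the mode products that shrink the tensor are applied first, much as in algorithms for sparse grids~\cite{bg04}. The same transform computes the leverage scores of all grid points, and we read only the labels of a leverage score subsample.

Finally, relative error requires a starting point whose error is bounded in terms of $\opt$. Interpolation gives one, within a factor $2^{O(\log^3N)}$. Removing this factor with fresh samples would cost too many labels. Instead we show that $O(\log N)$ steps compose to a contraction on the whole space, and we reuse those steps.

\section{Random Grid Sketch}\label{sec:sketch}

Throughout this section $\Lambda$ is a threshold set and $g:=\lceil50/\gamma^2\rceil$. The proofs are in Appendix~\ref{app:sketch}.

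\begin{definition}[Tile]
A tile is a pair $(\cP,\Gamma)$, where $\cP$ partitions $[q]$ into at most $g$ nonempty groups, $\emptyset\ne\Gamma\subseteq\Lambda$, and
\[
\prod_{S\in\cP}|\Gamma_S|\le N^{1+\gamma},\qquad\max_{S\in\cP}|\Gamma_S|\le DN^\gamma .
\]
\end{definition}

\begin{theorem}[Cover]\label{thm:cover}
Let $C:=4(1+g/\gamma)^g$. In expected time $O(DN^{1+\gamma})$ one can find $M=O(\log N)$ tiles $(\cP^j,\Gamma^j)$ such that every $\alpha\in\Lambda$ lies in $\nu_\alpha\ge M/C>0$ of the sets $\Gamma^j$.
\end{theorem}

\begin{definition}[Random grid]
Given a tile $(\cP,\Gamma)$ and $S\in\cP$, let $k_S:=|\Gamma_S|$ and $\kappa_S:=\sum_{\beta\in\Gamma_S}u_\beta^2$, where $u_\beta:=\bigotimes_{i\in S}u_{i,\beta_i}$. Independently for each $S$, let $X_S$ be a list of $k_S$ independent points with density $\kappa_S/k_S$. The random grid of the tile is the list $X:=\prod_SX_S$. A point $x\in X$ has weight $h(x):=\prod_S1/\kappa_S(x_S)$.
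\end{definition}

\begin{lemma}[Fast transform]\label{lem:transform}
A random grid $X$ and its weights can be generated in time $O(DN^{1+2\gamma})$. In the same time one can multiply a vector by $(u_\alpha(x))_{x\in X,\alpha\in\Lambda}$, by its transpose, or by $(u_\alpha(x)^2)_{x\in X,\alpha\in\Lambda}$.
\end{lemma}

\begin{algorithm}[ht]
\caption{The random grid sketch}\label{alg:sketch}
\begin{algorithmic}[1]
\Procedure{Initialize}{$\Lambda$, weights $\psi\in[0,1]^\Lambda$, accuracy $\eta\in(0,1]$}
\State Compute tiles $(\cP^j,\Gamma^j)_{j\in[M]}$ and counts $\nu_\alpha$ by Theorem~\ref{thm:cover}
\State $R\gets1+\lfloor2^{g+1}C^2\|\psi\|_\infty/\eta\rfloor$
\State Draw independent random grids $X^{j,1},\dots,X^{j,R}$ for each tile $j$
\State At each grid point compute $K(x):=\sum_{\alpha\in\Lambda}\psi_\alpha u_\alpha(x)^2$ \Comment{Lemma~\ref{lem:transform}}
\State Keep each grid point independently with probability $\pi(x):=\min\big\{1,\frac{2C^2h(x)K(x)}{\eta RM}\big\}$
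\EndProcedure
\Procedure{Apply}{$y$}
\State \Return $Ty\in\R^\Lambda$, where $\displaystyle(Ty)_\alpha:=\frac1{R\nu_\alpha}\sum_{j:\alpha\in\Gamma^j}\ \sum_{r=1}^R\ \sum_{\text{kept }x\in X^{j,r}}\frac{h(x)y(x)u_\alpha(x)}{\pi(x)}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Guarantees of the sketch]\label{thm:sketch}
The random linear map $T$ of Algorithm~\ref{alg:sketch} satisfies the following.
\begin{itemize}
\item For every fixed $y\in L^2(\mu)$, $\ \E\|Ty-U_\Lambda^*y\|_\psi^2\le\eta\|y\|^2$.
\item The expected number of kept points is $O(\|\psi\|_1/\eta)$.
\item \textsc{Initialize} takes expected time $O((1+\|\psi\|_\infty/\eta)DN^{1+3\gamma})$. For any $v\in\R^\Lambda$, the vector $T(b-U_\Lambda v)$ can be computed within the same bound from the labels at the kept points.
\end{itemize}
\end{theorem}

\section{Almost Linear Time Algorithms with Random Grids}\label{sec:apps}

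\subsection{Separable Regression}

Algorithm~\ref{alg:main} first fits the coefficients with $\tau_\alpha\ge1/2$ to constant accuracy. It then estimates the coefficients of the residual in $O(1)$ bands of comparable $\tau_\alpha$. It does not need to know $s$. We analyze it in Appendix~\ref{app:main}.

\begin{algorithm}[ht]
\caption{Separable regression}\label{alg:main}
\begin{algorithmic}[1]
\State $H\gets\Lambda(1/2)$, $N\gets\max\{2,|H|\}$, $v\gets0$
\If{$H\ne\emptyset$}
\State $v\gets$ the interpolant of Lemma~\ref{lem:warm} on $H$
\State Draw independent sketches $T_1,\dots,T_m$ for $(H,\mathbf 1,1/4)$, where $m=\lceil\log_4N\rceil+5$
\For{$c\lceil\log N\rceil^3$ sweeps} \Comment{$c$ is a large absolute constant}
\State For $t=1,\dots,m$: $\ v\gets v+T_t(b-U_Hv)$ \Comment{The same sketches in every sweep}
\EndFor
\EndIf
\State $k\gets\lceil1/\gamma\rceil$, $\eta\gets\eps/(68000k)$, and $t_j\gets\eps^{j/k}/4$ for $0\le j\le k$
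\State $B_1\gets\Lambda(t_1)$, and $B_j\gets\Lambda(t_j)\setminus\Lambda(t_{j-1})$ for $2\le j\le k$
\For{each $j$ with $B_j\neq\emptyset$}
\State Draw a fresh sketch $T$ for $(\Lambda(t_j),\tau\mathbf 1_{B_j},\eta)$
\State $\wh z_\alpha\gets v_\alpha+(T(b-U_Hv))_\alpha$ for $\alpha\in B_j$ \Comment{$v_\alpha=0$ outside $H$}
\EndFor
\State \Return $\wh z$, which is zero outside $\Lambda(\eps/4)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
For every fixed $\gamma\in(0,1]$ there is an algorithm for separable regression with the following guarantee. Given $\eps\in(0,1]$, it reads $O(s\log s+s/\eps)$ labels, at positions that do not depend on $b$, and runs in time
\[
\wt O\Big(\sum_id_i^3\Big)+O\big(D(s/\eps)^{1+\gamma}\big).
\]
It returns $\wh z$ with at most $4s/\eps$ nonzero entries. With probability at least $0.9$, $\|\wh z-z\|_\tau^2\le\eps\opt$, and hence $F((\tau_\alpha\wh z_\alpha)_\alpha)\le(1+\eps)\opt$.
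\end{theorem}

\begin{remark}\label{rem:boost}
The hidden constants are $\exp(O(\gamma^{-2}\log(2/\gamma)))$. Letting $\gamma\to0$ slowly makes the second term $D(s/\eps)^{1+o(1)}$, with $\wt O(s/\eps)$ labels. For failure probability $\delta$, make $O(\log(1/\delta))$ runs with accuracy $\eps/9$, and return the output whose median $\|\cdot\|_\tau$-distance to the outputs is smallest. If most outputs lie within distance $\varrho$ of $z$, this one lies within $3\varrho$. The time grows by a factor $O(\log^2(1/\delta))$. This standard selection rule is also used in~\cite{rsz22}.
\end{remark}

The next bound is the usual one for active regression~\cite{cp19}. We record it to show that it holds even when $D$ is logarithmic in $s$.

\begin{proposition}[Lower bound]\label{prop:lower}
For all $q\ge1$ and $\eps\le1/640$ there are factors with $d_i=2$ such that, with $\lambda=0$ and $s=2^q$, any algorithm that solves~\eqref{eq:ridge} to a factor $1+\eps$ with probability $0.9$ for every $b$ must read $\Omega(s/\eps)$ labels.
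\end{proposition}

\subsection{Tensor Ridge and Spline Regression}

Write $P:=\lambda L^\top L$ and $G_i:=A_i^\top A_i$. The statistical dimension of~\eqref{eq:ridge} is $\tr(A(A^\top A+P)^+A^\top)$, and $s$ denotes the maximum of this number and $1$. The results in the rest of this section are proved in Appendix~\ref{app:apps}.

\begin{theorem}[Formal version of Theorem~\ref{thm:intro}]\label{thm:spline}
Suppose that $P$ has one of the following forms. In (b)--(d), the matrices $P_i\succeq0$ are given and each $A_i$ has full column rank.
\begin{itemize}
\item[(a)] $P=\lambda I$ with $\lambda\ge0$ (ridge regression).
\item[(b)] $P=P_1\otimes\cdots\otimes P_q$ (a tensor product penalty).
\item[(c)] $P=\sum_iG_1\otimes\cdots\otimes G_{i-1}\otimes P_i\otimes G_{i+1}\otimes\cdots\otimes G_q$ (one roughness penalty per axis).
\item[(d)] $P=\bigotimes_i(G_i+P_i)-\bigotimes_iG_i$ (the sandwich smoother~\cite{xlr13}).
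\end{itemize}
Then, from $O(s\log s+s/\eps)$ labels and in time $\wt O(\sum_in_id_i^2)+O(D(s/\eps)^{1+\gamma})$, one can compute vectors $c_{i,a}\in\R^{d_i}$ and at most $4s/\eps$ coefficients $v_\alpha$ such that
\[
\wh x=\sum_\alpha v_\alpha\,c_{1,\alpha_1}\otimes\cdots\otimes c_{q,\alpha_q}
\]
is a $(1+\eps)$-approximate minimizer of~\eqref{eq:ridge} with probability at least $0.9$.
\end{theorem}

Any entry of $\wh x$ or $A\wh x$ can then be computed in time $O(qs/\eps)$. Taking $A_i=K_i^{1/2}$ in (a) covers kernel ridge regression with the kernel matrix $K_1\otimes\cdots\otimes K_q$. In (a), increasing $\lambda$ decreases $\tau$ and increases $\opt$. By~\eqref{eq:excess}, one successful $\wh z$ therefore solves the problem for all $\lambda'\ge\lambda$ simultaneously.

\subsection{Polynomial Least Squares}

Let $u_{i,a}$ be the orthonormal polynomial of degree $a$ for a measure $\mu_i$ on $\R$. Threshold sets then include total degree spaces ($w_i(a)=a$), Euclidean degree spaces ($w_i(a)=a^2$), hyperbolic crosses ($w_i(a)=\log(a+1)$), and their anisotropic versions. Taking $\varphi=\mathbf 1_{[0,\theta]}$ in Theorem~\ref{thm:main} gives the following, in the access model of Definition~\ref{def:problem}.

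\begin{corollary}\label{cor:poly}
Let $V$ be the polynomial space of a threshold set of size $N$, and let $b\in L^2(\mu)$. From $O(N\log N+N/\eps)$ evaluations of $b$, in time $\wt O(\sum_id_i^3)+O(D(N/\eps)^{1+\gamma})$, one can find $f\in V$ with $\|b-f\|^2\le(1+\eps)\min_{f'\in V}\|b-f'\|^2$, with probability at least $0.9$.
\end{corollary}

For total degree $k$, we have $N=\binom{q+k}k$ and $D=q(k+1)$.

\subsection{Dynamic Tensor Spline Regression}

In the model of~\cite{rsz22}, an update replaces $A_i$ by $A_i+B$, and a query asks for a solution of the current problem.

\begin{corollary}\label{cor:dynamic}
For the problems of Theorem~\ref{thm:spline} there is a data structure with initialization time $O(\sum_in_id_i^2)$, update time $O(\nnz(B)d_i\log(2n_i))$, and query time $\wt O(D^3(s/\eps)^{1+\gamma})$, where $s$ is the current statistical dimension. Over $Q$ queries, all answers are $(1+\eps)$-approximate with probability $1-\delta$. This holds against an adversary who sees all past random bits and may also change $b$ between queries. Here $\wt O$ also hides powers of $\log(Q/\delta)$ and $\log\max_in_i$.
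\end{corollary}

\section{Conclusion \& Future Directions}\label{sec:conclusion}

Up to the factor $D$ and the work on individual factors, tensor product ridge regression takes time $(s/\eps)^{1+o(1)}$, and this exponent is optimal. Several questions remain. First, the factor $D$ is small when many modes contribute, but it can be close to $s$, as for hyperbolic crosses with $q$ fixed. Our bound gives no polynomial gain there. Second, we need the penalty to be diagonal in an orthonormal tensor basis. This excludes general $L$, and in particular the P-spline penalty obtained from (c) by replacing each $G_j$ with the identity. Third, we do not know how to treat arbitrary downward closed sets or $\ell_p$ losses, or how to remove the term $s\log s$ from the label count at this running time. Finally, the constants are large and the analysis assumes exact arithmetic, so a practical version needs further work.

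\appendix
\section*{Appendix}

\paragraph{Roadmap.}
Appendix~\ref{app:background} collects standard facts. Appendix~\ref{app:sketch} analyzes the cover and the sketch, Appendix~\ref{app:main} proves the main theorem, and Appendix~\ref{app:apps} treats the applications and the lower bound.

\section{Background}\label{app:background}

A threshold set $\Lambda$ is downward closed: if $\alpha\in\Lambda$ and $\beta\le\alpha$ coordinatewise, then $\beta\in\Lambda$. So each $\alpha\in\Lambda$ has at most $\log N$ nonzero coordinates. We store multi-indices sparsely, and a lookup in a sorted list costs $O(\log^2N)$. Define the parent of $\alpha\neq0$ by decrementing its last nonzero coordinate. Depth-first search in this tree lists $\Lambda$ in time $O(qN\log N)$. When working with a fixed $\Lambda$, we discard all indices $a$ with $w_i(a)>\theta$. Afterwards $d_i\le N$.

\begin{fact}[Tensorization]\label{fact:tensor}
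Let $T_1,\dots,T_k$ be independent random linear maps between $L^2$ spaces, with $\E\|T_jy\|^2\le K_j\|y\|^2$ for each fixed $y$. Then $\E\|(T_1\otimes\cdots\otimes T_k)y\|^2\le(\prod_jK_j)\|y\|^2$.
\end{fact}
\begin{proof}
Apply the maps one at a time. Condition on the earlier maps, apply the hypothesis to each fiber, and integrate over the other variables.
\end{proof}

\begin{fact}[Matrix Chernoff bound~\cite{t12}]\label{fact:chernoff}
Let $Y_j\succeq0$ be independent $k\times k$ matrices with $\|Y_j\|\le\varrho$ and $\sum_j\E Y_j=I$. Then $\Pr[\lambda_{\min}(\sum_jY_j)\le1/2]\le ke^{-1/(8\varrho)}$.
\end{fact}

\begin{fact}[Row selection by strong rank-revealing QR~\cite{ge96}]\label{fact:rows}
Given $W\in\R^{n\times k}$ of rank $k$, one can find in time $\wt O(nk^2)$ a set $Y$ of $k$ rows such that the submatrix $W_Y$ is invertible and all entries of $WW_Y^{-1}$ have absolute value at most $2$.
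\end{fact}

\section{Proofs for the Random Grid Sketch (Section~\ref{sec:sketch})}\label{app:sketch}

\subsection{The Cover}

\begin{lemma}[Boxes of small volume]\label{lem:classes}
Let $\cP$ be any partition of $[q]$ into at most $g$ groups. Then $\Lambda$ can be split, in time $DN\log^{O(1)}N$, into at most $C/4$ classes $\Gamma$, each with $\prod_{S\in\cP}|\Gamma_S|\le N^{1+\gamma}$.
\end{lemma}
\begin{proof}
For a multi-index $\beta$ on $S$, let $w(\beta):=\sum_{i\in S}w_i(\beta_i)$. Let $\rk_S(\beta)$ be the number of multi-indices $\beta'$ on $S$ with $w(\beta')\le w(\beta)$. If $\beta\in\Lambda_S$, all such $\beta'$ lie in $\Lambda_S$, so sorting $\Lambda_S$ gives these ranks.

Fix $\alpha\in\Lambda$. Replacing each $\alpha_S$ by a multi-index of no larger weight gives an element of $\Lambda$. Hence
\[
\prod_{S\in\cP}\rk_S(\alpha_S)\le N .
\]
Classify $\alpha$ by the integers $\lfloor(g/\gamma)\log_N\rk_S(\alpha_S)\rfloor$, $S\in\cP$. Each lies in $[0,g/\gamma]$, so there are at most $(1+g/\gamma)^g=C/4$ classes. Let $\Gamma$ be the class of $\alpha$, and let $\beta$ be a heaviest element of $\Gamma_S$. Then $|\Gamma_S|\le\rk_S(\beta)\le N^{\gamma/g}\rk_S(\alpha_S)$. Multiply over $S$.
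\end{proof}

\begin{lemma}[Additive code lengths]\label{lem:code}
In time $O(D)$ one can compute numbers $\ell_i(a)\ge0$ such that $\sum_a2^{-\ell_i(a)}=1$ for each $i$, and $\sum_i\ell_i(\alpha_i)\le5\log N$ for each $\alpha\in\Lambda$.
\end{lemma}
\begin{proof}
Recall that all remaining weights satisfy $w_i(a)\le\theta$. If $\theta=0$ they all vanish, and raising $\theta$ to $1$ does not change $\Lambda$. Otherwise rescale the weights. So assume $\theta=1$. Put
\[
Z_i:=\sum_aN^{-3w_i(a)}\ge1,\qquad\ell_i(a):=3w_i(a)\log N+\log Z_i .
\]
The normalization holds. It remains to show $\prod_iZ_i\le N^2$.

Let $k\ge1$ be an integer and let $w(\beta)<k$. Scan the coordinates of $\beta$ and pack them into bins of capacity $1$, opening a new bin when the next coordinate does not fit. Two consecutive bins have total weight more than $1$, so there are at most $2k-1$ bins. Each bin, padded with zeros, is an element of $\Lambda$. Since $0\in\Lambda$, the multi-index $\beta$ is a sum of exactly $2k-1$ elements of $\Lambda$. So there are at most $N^{2k-1}$ such $\beta$. Grouping by $k-1\le w(\beta)<k$ gives
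\[
\prod_iZ_i=\sum_\beta N^{-3w(\beta)}\le\sum_{k\ge1}N^{2k-1}N^{-3(k-1)}\le2N\le N^2.\qedhere
\]
\end{proof}

Call a multi-index $\beta$ on a nonempty set $S$ \emph{light} if
\[
\sum_{i\in S}\ell_i(\beta_i)-\max_{i\in S}\ell_i(\beta_i)\le\gamma\log N .
\]
Call $\alpha$ \emph{balanced} for $\cP$ if $\alpha_S$ is light for every $S\in\cP$.

\begin{lemma}[Short sides]\label{lem:balanced}
Each $S$ has at most $DN^\gamma$ light multi-indices. If each mode gets an independent uniform color from $[g]$, then any fixed $\alpha\in\Lambda$ is balanced for the partition into color classes with probability at least $1/2$.
\end{lemma}
\begin{proof}
To specify a light $\beta$, choose a maximizing coordinate $i$ and its value, in at most $D$ ways. The rest of $\beta$ has probability at least $N^{-\gamma}$ under the product distribution $\prod_{j\in S\setminus\{i\}}2^{-\ell_j(\cdot)}$. So it has at most $N^\gamma$ possible values.

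For the second claim, write $\ell_i=\ell_i(\alpha_i)$. Let $Y$ be the sum of $\ell_i\ell_j$ over ordered pairs $i\ne j$ of the same color. By Lemma~\ref{lem:code}, $\E Y\le25\log^2N/g\le\frac12\gamma^2\log^2N$. So $Y\le\gamma^2\log^2N$ with probability at least $1/2$. For a color class $S$ with $\sigma:=\sum_{i\in S}\ell_i$ and $\sigma':=\max_{i\in S}\ell_i$,
\[
(\sigma-\sigma')^2\le\sigma^2-\sigma\sigma'\le\sigma^2-\sum_{i\in S}\ell_i^2\le Y .
\]
Thus every $\alpha_S$ is light on this event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Draw $p:=\lceil8\ln(2N)\rceil$ independent colorings. By Hoeffding's inequality, a fixed $\alpha$ is balanced for fewer than $p/4$ of them with probability at most $e^{-p/8}\le1/(2N)$. So with probability at least $1/2$, every $\alpha\in\Lambda$ is balanced for at least $p/4$ colorings. We check this and redraw until it holds.

For each coloring, take the classes of Lemma~\ref{lem:classes}, delete their unbalanced elements, and drop empty classes. By Lemma~\ref{lem:balanced}, the results are tiles. There are $M\le Cp/4$ of them, and $\nu_\alpha\ge p/4\ge M/C$. The expected time is $DN\log^{O(1)}N$.
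\end{proof}

\subsection{Running Time of the Transform}

\begin{proof}[Proof of Lemma~\ref{lem:transform}]
To draw a point of $X_S$, choose $\beta\in\Gamma_S$ uniformly and draw each $x_i$ from $u_{i,\beta_i}^2\,d\mu_i$. Since $k_S\le N$, this costs $O(qN)$ over all groups. For each such point, store the product of the nonzero values among $u_{i,0}(x_i)$, $i\in S$, and the number of zero values. Any $u_\beta(x_S)$ with $\beta\in\Lambda_S$ can then be evaluated in time $O(\log N)$, because $\beta$ has at most $\log N$ nonzero coordinates. So we can tabulate all these values in time $O(gDN^\gamma\cdot N\log N)$. The table gives $\kappa_S$ on $X_S$, and hence the weights of all $|X|\le N^{1+\gamma}$ grid points.

Split $\Lambda$ into the $O(1)$ classes of Lemma~\ref{lem:classes} for the partition $\cP$ of the tile. It suffices to treat one class $\Gamma'$, which need not be balanced. The corresponding block of $(u_\alpha(x))$ is a column submatrix of $\bigotimes_SE_S$, where
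\[
E_S:=(u_\beta(x_S))_{x_S\in X_S,\ \beta\in\Gamma'_S}\in\R^{k_S\times|\Gamma'_S|}.
\]
Pad the input with zeros to a tensor indexed by $\prod_S\Gamma'_S$. Apply first the matrices $E_S$ with $k_S\le|\Gamma'_S|$, and then the others. The size of the tensor first decreases and then increases. It is at most $N^{1+\gamma}$ at both ends, so it is at most $N^{1+\gamma}$ throughout. Applying $E_S$ costs $O(k_S)\le O(DN^\gamma)$ per entry of the current tensor. The total is $O(DN^{1+2\gamma})$.

For the transpose, apply the transposed steps in reverse order, at the same cost. For $(u_\alpha(x)^2)$, square the entries of each $E_S$.
\end{proof}

\subsection{Approximation Guarantee of the Sketch}

Each of the $\prod_Sk_S$ points of a random grid has density $\prod_S\kappa_S/k_S$. Hence, for integrable $f$,
\begin{equation}\label{eq:quadrature}
\E\sum_{x\in X}h(x)f(x)=\int_{\{\prod_S\kappa_S>0\}}f\,d\mu .
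\end{equation}

\begin{lemma}[One grid]\label{lem:onegrid}
Let $X$ be the random grid of a tile $(\cP,\Gamma)$, and let $\wh y_\alpha:=\sum_{x\in X}h(x)y(x)u_\alpha(x)$. Then $\E\wh y_\alpha=\langle u_\alpha,y\rangle$ for $\alpha\in\Gamma$, and $\E\sum_{\alpha\in\Gamma}\wh y_\alpha^2\le2^g\|y\|^2$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:quadrature}, since $u_\alpha$ vanishes wherever some $\kappa_S$ does. For a function $f$ of the variables in $S$, let
\[
T_Sf:=\sum_{x\in X_S}\frac{f(x)}{\kappa_S(x)}\,(u_\beta(x))_{\beta\in\Gamma_S}.
\]
This is a sum of $k_S$ independent vectors. Each has expected squared norm $\E[f(x)^2/\kappa_S(x)]\le\|f\|^2/k_S$. The mean of the sum is $(\langle u_\beta,f\rangle)_\beta$, which has norm at most $\|f\|$. So $\E\|T_Sf\|^2\le2\|f\|^2$. The numbers $\wh y_\alpha$ are among the coordinates of $(\bigotimes_ST_S)y$, and Fact~\ref{fact:tensor} finishes the proof.
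\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Condition on the cover. Below, $\sum_x$ runs over the points of all $RM$ grids, with multiplicity. For $x\in X^{j,r}$, define $t_x\in\R^\Lambda$ by $t_x(\alpha):=\mathbf 1[\alpha\in\Gamma^j]\,h(x)u_\alpha(x)/(R\nu_\alpha)$. Then $Ty=\sum_{\text{kept }x}y(x)t_x/\pi(x)$. Let $\overline Ty:=\sum_xy(x)t_x$.

{\bf Error of the grids.} By Lemma~\ref{lem:onegrid} and the definition of $\nu_\alpha$, $\E\overline Ty=U_\Lambda^*y$. The grids are independent, and $1/(R\nu_\alpha)\le C/(RM)$. Therefore
\[
\E\|\overline Ty-U_\Lambda^*y\|_\psi^2\le RM\cdot\|\psi\|_\infty\Big(\frac C{RM}\Big)^22^g\|y\|^2\le\frac\eta2\|y\|^2 .
\]

{\bf Error of subsampling.} We have $\|t_x\|_\psi^2\le(Ch(x)/(RM))^2K(x)$. In particular, points with $\pi(x)=0$ do not contribute in the seminorm $\|\cdot\|_\psi$. Given the grids, $(Ty-\overline Ty)_\alpha$ thus has mean zero whenever $\psi_\alpha>0$, and
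\[
\E\big[\|Ty-\overline Ty\|_\psi^2\bigm|\text{grids}\big]\le\sum_{x:0<\pi(x)<1}\frac{y(x)^2\|t_x\|_\psi^2}{\pi(x)}\le\frac\eta{2RM}\sum_xh(x)y(x)^2 .
\]
By~\eqref{eq:quadrature}, the right side has expectation at most $\frac\eta2\|y\|^2$. The two errors are uncorrelated, which proves the first claim.

{\bf Labels.} By~\eqref{eq:quadrature}, $\E\sum_x\pi(x)\le(2C^2/\eta)\int K\,d\mu=2C^2\|\psi\|_1/\eta$.

{\bf Time.} On each grid, Lemma~\ref{lem:transform} computes $K$, the values of $U_\Lambda v$, and the innermost sum of \textsc{Apply}. Reading labels costs $O(q)\le O(D)$ per kept point, and a grid has at most $N^{1+\gamma}$ points. The total is $O(RM\cdot DN^{1+2\gamma})\le O(R\cdot DN^{1+3\gamma})$.
\end{proof}

\section{Proofs for Separable Regression}\label{app:main}

\subsection{The Starting Point}

\begin{lemma}[Warm start]\label{lem:warm}
Let $\Lambda$ be a threshold set and $r:=b-U_\Lambda U_\Lambda^*b$. From $|\Lambda|$ labels at positions that do not depend on $b$, in expected time $\wt O(\sum_id_i^3)+O(DN^{1+\gamma})$, one can compute $v$ with
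\[
\E\|v-U_\Lambda^*b\|^2\le2^{O(\log^3N)}\|r\|^2 .
\]
\end{lemma}

We need interpolation nodes for each mode such that every initial segment of the nodes is moderately stable. We first order the rows of a matrix.

\begin{lemma}\label{lem:order}
Given $W\in\R^{n\times k}$ of rank $k$, one can find in time $\wt O(nk^2)$ an ordered list of $k$ rows with the following property. For each $a\le k$, the first $a$ listed rows and the first $a$ columns form an invertible matrix. The projector $J_a$ that interpolates at these rows by these columns has $\|J_a\|\le(5n)^{1+\lceil\log k\rceil}$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$, take an entry of largest absolute value. For $k>1$, write $W=[W'\ W'']$, where $W'$ has $k':=\lceil k/2\rceil$ columns. Apply Fact~\ref{fact:rows} to $W'$ to get a row set $Y$. Then $E:=W'(W'_Y)^{-1}$ has norm at most $2n$, and so does the interpolation projector $Jy:=Ey_Y$.

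Order $Y$ by recursion on $W'_Y$, with projectors $J'_a$. Append the list obtained by recursion on $(I-J)W''$, with projectors $J''_a$. The latter matrix has full column rank and vanishes on $Y$. So after column operations, each leading block is block triangular with invertible diagonal blocks. Moreover,
\[
J_ay=EJ'_ay_Y\quad(a\le k'),\qquad J_{k'+a}=J+J''_a(I-J)\quad(1\le a\le k-k'),
\]
because the right sides have the required ranges and interpolate at the required rows. With $B:=(5n)^{\lceil\log k\rceil}$, the norms are at most $2n+B(1+2n)\le5nB$. The time satisfies $t(k)\le t(\lceil k/2\rceil)+t(\lfloor k/2\rfloor)+\wt O(nk^2)$, which gives $\wt O(nk^2)$.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $u_0,\dots,u_{k-1}$ be the orthonormal functions of one mode. In expected time $\wt O(k^3)$ one can draw nodes $x_0,\dots,x_{k-1}$ such that, for every $a$, interpolation $I_a$ by $u_0,\dots,u_a$ at $x_0,\dots,x_a$ is uniquely solvable. For each fixed $y$,
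\[
\E\|I_0y\|^2\le\|y\|^2,\qquad\E\|I_ay\|^2\le2^{O(\log^2k)}\|y\|^2\quad(1\le a<k).
\]
\end{lemma}
\begin{proof}
Draw $x_0$ with density $u_0^2$. Then $I_0y=u_0\,y(x_0)/u_0(x_0)$, which gives the first bound.

Let $k\ge2$, $\kappa:=\sum_au_a^2$ and $n:=\lceil8k\ln(2k)\rceil$. Independently of $x_0$, draw independent points $\xi_1,\dots,\xi_n$ with density $\kappa/k$, and set
\[
\mathcal Sy:=\Big(y(\xi_j)\sqrt{k/(n\kappa(\xi_j))}\Big)_{j\in[n]} .
\]
Then $\E\|\mathcal Sy\|^2\le\|y\|^2$. By Fact~\ref{fact:chernoff} with $\varrho=k/n$, with probability at least $1/2$ we have $\|\mathcal Sf\|^2\ge\|f\|^2/2$ for all $f$ in the span of the $u_a$. Check this and redraw until it holds. After this conditioning, $\E\|\mathcal Sy\|^2\le2\|y\|^2$.

The functions $f_a:=u_a-I_0u_a$, for $1\le a<k$, are linearly independent and vanish at $x_0$. Apply Lemma~\ref{lem:order} to $[\mathcal Sf_1\ \cdots\ \mathcal Sf_{k-1}]$, and let $x_1,\dots,x_{k-1}$ be the points of the listed rows. Interpolation $I'_a$ by $f_1,\dots,f_a$ at $x_1,\dots,x_a$ satisfies $\mathcal SI'_ay=J_a\mathcal Sy$. Hence $\|I'_ay\|^2\le2\|J_a\|^2\|\mathcal Sy\|^2\le2^{O(\log^2k)}\|\mathcal Sy\|^2$. Finally, $I_ay=I_0y+I'_a(y-I_0y)$. Since $\mathcal S$ is independent of $x_0$, we have $\E\|\mathcal S(y-I_0y)\|^2\le8\|y\|^2$, and the second bound follows.
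\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:warm}]
Apply Lemma~\ref{lem:nodes} independently in each mode, to get nodes $x_{i,a}$ and operators $I_{i,a}$. We then use the usual interpolation on a downward closed grid~\cite{ccs14,hs13,hh25}. All leading minors of $(u_{i,a}(x_{i,c}))_{c,a}$ are nonzero. So this matrix factors as $\mathsf L_i\mathsf R_i$, with $\mathsf L_i$ lower triangular and $\mathsf R_i$ upper triangular. With $x_\alpha:=(x_{i,\alpha_i})_i$, return
\[
v:=\Big(\bigotimes_i\mathsf R_i^{-1}\Big)_{\Lambda,\Lambda}\Big(\bigotimes_i\mathsf L_i^{-1}\Big)_{\Lambda,\Lambda}\big(b(x_\alpha)\big)_{\alpha\in\Lambda}.
\]

{\bf Time.} A nonzero entry of either restricted matrix joins two comparable multi-indices in $\Lambda$. Every multi-index between them also lies in $\Lambda$. So each matrix is the product of its $q$ single-mode factors restricted to $\Lambda\times\Lambda$. The $i$-th factor has at most $d_iN$ nonzero entries, and the total cost is $DN\log^{O(1)}N$.

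{\bf Error.} Define the rank one operators
\[
\Delta_{i,a}y:=\Big(\sum_c(\mathsf R_i^{-1})_{c,a}u_{i,c}\Big)\Big(\sum_c(\mathsf L_i^{-1})_{a,c}\,y(x_{i,c})\Big).
\]
By triangularity, $\sum_{c\le a}\Delta_{i,c}=I_{i,a}$, and $\Delta_{i,a}u_{i,c}=0$ for $a>c$. Put $\Delta_\alpha:=\bigotimes_i\Delta_{i,\alpha_i}$. For $\alpha\in\Lambda$, row $\alpha$ of $\bigotimes_i\mathsf L_i^{-1}$ and column $\alpha$ of $\bigotimes_i\mathsf R_i^{-1}$ are supported in $\Lambda$. Hence $U_\Lambda v=\sum_{\alpha\in\Lambda}\Delta_\alpha b$. For $\beta\in\Lambda$,
\[
\sum_{\alpha\in\Lambda}\Delta_\alpha u_\beta=\sum_{\alpha\le\beta}\Delta_\alpha u_\beta=\bigotimes_iI_{i,\beta_i}u_{i,\beta_i}=u_\beta .
\]
It follows that $U_\Lambda(v-U_\Lambda^*b)=\sum_{\alpha\in\Lambda}\Delta_\alpha r$. Now apply Fact~\ref{fact:tensor} to each $\Delta_\alpha$. By Lemma~\ref{lem:nodes}, a mode with $\alpha_i=0$ contributes the factor $1$. Each of the at most $\log N$ other modes contributes $2^{O(\log^2N)}$, because $d_i\le N$. The triangle inequality over the at most $N$ terms gives the claim.
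\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove the time bound with exponent $1+4\gamma$. The theorem follows by running Algorithm~\ref{alg:main} with $\gamma/4$. Write $U=U_H$ and $r:=b-UU^*b$. Since $\tau_\alpha<1/2$ outside $H$, identity~\eqref{eq:excess} gives
\begin{equation}\label{eq:residual}
\|r\|^2=\Big(\|b\|^2-\sum_\alpha z_\alpha^2\Big)+\sum_{\alpha\notin H}z_\alpha^2\le2\opt .
\end{equation}

{\bf The first phase.} Suppose $H\ne\emptyset$, and let $e:=v-U^*b$ be the current error. Then $b-Uv=r-Ue$ and $U^*(r-Ue)=-e$. So step $t$ replaces $e$ by
\[
e'=e+T_t(r-Ue)=(T_t-U^*)(r-Ue).
\]
If $e$ is independent of $T_t$, Theorem~\ref{thm:sketch} gives
\begin{equation}\label{eq:step}
\E\|e'\|^2\le\tfrac14\big(\|r\|^2+\E\|e\|^2\big).
\end{equation}
A sweep is an affine map $e\mapsto\Phi e+\zeta$, where $\Phi=(I-T_mU)\cdots(I-T_1U)$. The sketches within one sweep are independent, so~\eqref{eq:step} applies at each step of a sweep that starts from a fixed vector. Starting from $e=0$ gives $\E\|\zeta\|^2\le\|r\|^2/3$. Starting from each standard basis vector, with $r=0$, gives $\E\|\Phi\|_F^2\le N4^{-m}\le4^{-5}$.

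By Markov's inequality and Lemma~\ref{lem:warm}, with probability at least $0.97$ we have
\[
\|\Phi\|\le\tfrac12,\qquad\|\zeta\|\le6\|r\|,\qquad\|e_0\|\le2^{O(\log^3N)}\|r\|,
\]
where $e_0$ is the initial error. On this event, the error after $J$ sweeps has norm at most $2^{-J}\|e_0\|+2\|\zeta\|$. This step is deterministic, so it is valid to reuse the sketches. For $c$ large enough, the final error is at most $13\|r\|$. By~\eqref{eq:residual}, the residual $y:=b-Uv$ then satisfies
\begin{equation}\label{eq:phaseone}
\|y\|^2=\|r\|^2+\|e\|^2\le170\|r\|^2\le340\opt .
\end{equation}
If $H=\emptyset$, then $y=b=r$, and~\eqref{eq:phaseone} holds with $e=0$.

{\bf The second phase.} Condition on a first phase that satisfies~\eqref{eq:phaseone}. Every $\Lambda(t_j)$ contains $H$, and the bands $B_j$ partition $\Lambda(\eps/4)$. For all $\alpha$ we have $z_\alpha=v_\alpha+\langle u_\alpha,y\rangle$. So Theorem~\ref{thm:sketch} gives
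\[
\E\sum_{\alpha\in\Lambda(\eps/4)}\tau_\alpha(\wh z_\alpha-z_\alpha)^2\le k\eta\|y\|^2\le\frac\eps{200}\opt .
\]
With probability at least $0.99$, the sum is at most $\frac\eps2\opt$. The remaining multi-indices lie outside $H$, so by~\eqref{eq:residual},
\[
\sum_{\alpha\notin\Lambda(\eps/4)}\tau_\alpha z_\alpha^2\le\frac\eps4\|r\|^2\le\frac\eps2\opt .
\]
Hence $\|\wh z-z\|_\tau^2\le\eps\opt$ with probability at least $0.96$. The support of $\wh z$ has size at most $|\Lambda(\eps/4)|\le4s/\eps$.

{\bf Labels.} In the first phase $N\le2s$, and the expected number of labels is $O(mN)=O(s\log s+s)$. In the second phase it is $O(\sum_j\sum_{\alpha\in B_j}\tau_\alpha/\eta)=O(s/\eps)$. No position depends on $b$.

{\bf Time.} The first phase consists of the warm start and $O(\log^4N)$ uses of a sketch. Its expected cost is $\wt O(\sum_id_i^3)+O(Ds^{1+4\gamma})$. For band $j$, the weights are at most $4t_{j-1}$, where $t_{j-1}\ge\eps/4$, and the threshold set has size at most $s/t_j\le4s/\eps$. Its expected cost is therefore
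\[
O\Big(\frac{t_{j-1}}\eps\cdot D\Big(\frac s{t_j}\Big)^{1+3\gamma}\Big)\le O\Big(\frac{t_{j-1}}{t_j}\cdot D\Big(\frac s\eps\Big)^{1+3\gamma}\Big)\le O\big(D(s/\eps)^{1+4\gamma}\big),
\]
since $t_{j-1}/t_j=\eps^{-1/k}\le\eps^{-\gamma}$. There are $k=O(1)$ bands.

To make both bounds hold in the worst case, abort if the labels or the time exceed $100$ times the bound on their expectation. This adds at most $0.02$ to the failure probability. \qed

\section{Proofs for the Applications and the Lower Bound}\label{app:apps}

\begin{proof}[Proof of Theorem~\ref{thm:spline}]
Assume $A\ne0$, since otherwise $\wh x=0$ is optimal. We choose matrices $C_i$, with columns $c_{i,a}$, such that the vectors $u_{i,a}:=A_ic_{i,a}$ are orthonormal, and substitute $x=(\bigotimes_iC_i)v$.

In (a), let $\sigma_{i,0}\ge\sigma_{i,1}\ge\cdots$ be the nonzero singular values of $A_i$. Let $c_{i,a}$ be the corresponding right singular vector divided by $\sigma_{i,a}$. The range of $\bigotimes_iC_i$ is the row space of $A$, which contains a minimizer. In (b)--(d), choose an invertible $C_i$ with $C_i^\top G_iC_i=I$ and $C_i^\top P_iC_i=\mathrm{diag}(\rho_{i,0}\le\rho_{i,1}\le\cdots)$. The penalty becomes $\sum_\alpha p_\alpha v_\alpha^2$, with $p_\alpha$ as follows.
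\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & $p_\alpha$ & $w_i(a)$\\ \hline
(a) & $\lambda\prod_i\sigma_{i,\alpha_i}^{-2}$ & $2\ln(\sigma_{i,0}/\sigma_{i,a})$\\
(b) & $\prod_i\rho_{i,\alpha_i}$ & $\ln(\rho_{i,a}/\rho_{i,0})$\\
(c) & $\sum_i\rho_{i,\alpha_i}$ & $\rho_{i,a}-\rho_{i,0}$\\
(d) & $\prod_i(1+\rho_{i,\alpha_i})-1$ & $\ln\big((1+\rho_{i,a})/(1+\rho_{i,0})\big)$
\end{tabular}
\end{center}
In each row, $p_\alpha$ is an explicit nondecreasing function of $w(\alpha)$. If zero eigenvalues occur in (b), replace them, in the definition of $w_i$ only, by a small positive number. Choose it below all positive eigenvalues, and so small that every product containing it is less than every product not containing it. Then $p_\alpha$ is zero below a cutoff in $w(\alpha)$ and proportional to $e^{w(\alpha)}$ above it, so it is still nondecreasing.

With $\tau_\alpha:=1/(1+p_\alpha)$, problem~\eqref{eq:ridge} is an instance of Definition~\ref{def:problem}, and $\sum_\alpha\tau_\alpha=\tr(A(A^\top A+P)^+A^\top)$. Computing $C_i$, the vectors $u_{i,a}$, and alias tables for the distributions $u_{i,a}^2$ costs $O(n_id_i^2)$. The number of basis vectors in mode $i$ is at most $\min\{n_i,d_i\}$, so the cubic term of Theorem~\ref{thm:main} is $\wt O(\sum_in_id_i^2)$. Apply that theorem and set $v_\alpha=\tau_\alpha\wh z_\alpha$.
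\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynamic}]
For each factor, keep a balanced binary tree over its rows. Each node stores the Gram matrix of the rows below it, as in~\cite{bmm23}. Changing one entry of $A_i$ changes one row and one column in each of $O(\log(2n_i))$ matrices. This gives the initialization and update times.

At a query, compute $C_i$ from the root matrix $G_i$ in time $O(d_i^3)$. An entry of $u_{i,a}=A_ic_{i,a}$ costs $O(d_i)$. The rows below a node with Gram matrix $G$ have total probability $c_{i,a}^\top Gc_{i,a}$ under $u_{i,a}^2$. So a walk from the root draws a sample in time $O(d_i^2\log(2n_i))$. Each unit-cost operation of Definition~\ref{def:problem} thus costs $\wt O(D^2)$. Run Theorem~\ref{thm:main} with fresh randomness, amplified to failure probability $\delta/Q$ by Remark~\ref{rem:boost}. As in the query-time refresh of~\cite{rsz22}, the current input is fixed before these random bits are drawn. A union bound over the queries completes the proof.
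\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n:=\lceil1/\eps\rceil$, $A_1:=I_2\otimes\mathbf 1_n$, and $A_2=\dots=A_q:=I_2$. Then $s=d=2^q$ and $A^\top A=nI$. Let $b:=A\vartheta+\xi$, where $\vartheta$ and $\xi$ are independent standard Gaussian vectors. The exact minimizer $x^*$ satisfies $\E\|x^*-\vartheta\|^2=d/n\le\eps d$, and $\E\opt\le dn$. A correct output $\wh x$ has $n\|\wh x-x^*\|^2\le\eps\opt$. Two applications of Markov's inequality give $\|\wh x-\vartheta\|^2\le40\eps d$ with probability at least $0.7$.

Suppose the algorithm reads at most $m$ labels, of which $m_j$ involve $\vartheta_j$. Given its random bits and these labels, the $\vartheta_j$ are independent Gaussians with variances $1/(1+m_j)$. This holds for adaptive reads too. At least $d/2$ coordinates have $m_j\le2m/d$. So $(1+2m/d)\|\wh x-\vartheta\|^2$ stochastically dominates a $\chi^2$ variable with $d/2$ degrees of freedom, whose median is at least $d/8$. An event of probability $1/2$ must meet an event of probability $0.7$, so $1+2m/d\ge1/(320\eps)$. For $\eps\le1/640$ this gives $m\ge s/(1280\eps)$.
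\end{proof}

\end{document}
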